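\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ome}{\omega}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\la}{{\langle}}
\newcommand{\ra}{{\rangle}}
\newcommand{\Proof}{\underline{Proof}{\hskip 0.1in}}
\title{ORDER FUNCTIONS OF\\ ENTIRE DIRICHLET SERIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

An ordinary Dirichlet series $f(s)=\sum a_nn^{-s}$ can often be
continued far beyond its half-plane of convergence. Its growth on
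the line $\Re(s)=\sig$ is then measured by Lindel\"of's order
function $\mu(\sig)$, which is convex, non-increasing and
eventually zero. For $(1-2^{1-s})\zeta(s)$ this function equals
$1/2-\sig$ when $\sig\leq 0$, and the Lindel\"of hypothesis says
exactly that it has no slope strictly between $-1$ and $0$. One is
led to ask whether such slopes are forbidden by some general
principle.

The question was raised by Bohr in his last paper, \cite{bohr}. He
determined all possible pairs consisting of the order function and
the Ces\`aro summability function, under the assumption that such
slopes are absent. Kahane showed that slopes approaching $-1/2$ do
occur, and that one always has $\mu(\sig+\mu(\sig)+1/2)=0$, but he
left the characterization of order functions open, \cite{kahane}.
For recent constructions of series with extremal order functions in
the Hardy space of Dirichlet series see \cite{BK}. Kahane's
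examples live in a half-plane, unlike the series of arithmetic
interest. Furmaniak has therefore proposed the `Analytic Lindel\"of
Hypothesis', \cite[Conj. 1.3]{fur}: if an ordinary Dirichlet series
is entire of order at most one, then its order function is
piecewise linear with integer slopes. This would imply the
Lindel\"of hypothesis for $\zeta$ and for each Dirichlet
$L$-function.

We prove that this conjecture is false
(Corollary~\ref{false}). It fails even if $\sum a_nz^n$ is required
to be holomorphic outside an arbitrarily short arc of the unit
circle not containing $1$. Indeed we can prescribe the order
function of such a series \emph{on the whole real line}. Let $\mu$
be any convex function with slopes in $[-1,0]$ whose zero set is
$[\ome,\infty)$. Kahane's necessary condition is that
$\sig+\mu(\sig)\geq\ome-1/2$ for all $\sig$. We show that the same
condition with $1/6$ in place of $1/2$ is sufficient, and that the
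constant may be increased towards $1/2$ for small slopes
(Theorem~\ref{main} and Corollary~\ref{charac}). In
Theorem~\ref{pairs} we obtain the corresponding extension of Bohr's
theorem on pairs. These results are unconditional. We do not close
the gap between $1/6$ and $1/2$ unconditionally, but we show that
the exponent pair conjecture closes it, in both problems.

The series are sums of widely separated blocks, one for each of a
sequence of supporting lines of $\mu$. A line of slope $-1/A$ calls
for a block of length $N$ which has a peak at height about $N^A$
and is much smaller at lower heights. Square root cancellation at
those heights is out of reach. However, the order function sees
only the concave envelope of the logarithm of the block as a
function of $\log|t|$, and a useful bound on this envelope follows
from the mean value theorem if the peak is placed at random. The
continuation to the whole plane is obtained by convolving the
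coefficients with a fixed additive filter, which we show leaves the
peak intact.

The plan of using one block for each supporting line goes back to
Bohr. The material in Section 2 is classical, as are the two
estimates for exponential sums quoted in Section 3. What is new is
the analysis of the filtered blocks in Section 3 and its
consequences in Sections 4 to 6.

\section{Profiles and Regular Series}

We write $s=\sig+it$, and assume that the coefficients of every
Dirichlet series grow at most polynomially. Let $\cE$ denote the
space of series which continue to entire functions with at most
polynomial growth in each vertical strip. For $f\in\cE$ we put
\[
\mu_f(\sig)=\inf\{\nu\geq 0:f(\sig+it)=O(|t|^\nu)
\mbox{ as $|t|\to\infty$}\}.
\]
This is convex, and hence continuous, by the Phragm\'en-Lindel\"of
theorem, \cite{HR}.

By a \emph{profile} we mean a convex function
$\mu:\R\to[0,\infty)$ whose zero set is a half-line
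$[\ome,\infty)$, where $\ome=\ome(\mu)\in\R$. Every $\mu_f$ is
either a profile or identically zero. The \emph{slope} of $\mu$ at a
point is its right derivative there. We use the Legendre transform
of $\mu$ in the form
\[
c(\theta)=\inf\{\sig+\mu(\sig)/\theta:\sig\in\R\},\qquad\theta>0.
\]
Putting $\sig=\ome$ shows that $c(\theta)\leq\ome$. By definition
\begin{equation}
c(\theta)-\sig\leq\mu(\sig)/\theta \label{young}
\end{equation}
for all $\sig$, and by convexity equality holds if the slope at
$\sig$ is $-\theta$. We define the \emph{defect} of $\mu$ by
\[
\Delta(\mu)=\ome-c(1)\in[0,\infty].
\]
It vanishes if and only if $\mu(\sig)\geq\ome-\sig$ for all $\sig$,
which is Bohr's condition $\mu'(\ome-0)\leq -1$. Kahane's theorem,
\cite{kahane}, states in this notation that
\begin{equation}
\Delta(\mu_f)\leq 1/2 \label{kahane}
\end{equation}
whenever $\mu_f$ is a profile.

We call a Dirichlet series \emph{regular} if $\sum_{n\geq 1}a_nz^n$
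continues analytically to a neighbourhood of $z=1$. The series
$(1-2^{1-s})\zeta(s)$ is regular, and so is the $L$-function of any
non-principal Dirichlet character.

\begin{lemma}\label{regular}
A regular series $f$ belongs to $\cE$ and is an entire function of
order at most one. All slopes of $\mu_f$ lie in $[-1,0]$.
\end{lemma}

\Proof Put $g(x)=\sum a_n\rme^{-nx}$. For every large enough $\rho$
we have $g(x)=O((\Re x)^{-\rho}\rme^{-\Re x/2})$ in $\Re x>0$. Near
the origin $g(x)=\sum g_jx^j$, where $\sum|g_j|r^j<\infty$ for some
$r\in(0,1)$. If $|\alpha|<\pi/2$ and $\sig$ is large, then termwise
integration gives
\begin{eqnarray*}
\rme^{-i\alpha s}\Gamma(s)f(s)
&=&\int_0^\infty g(y\rme^{i\alpha})y^{s-1}\rmd y\\
&=&\sum_{j=0}^\infty\frac{g_j\rme^{ij\alpha}r^{s+j}}{s+j}
+\int_r^\infty g(y\rme^{i\alpha})y^{s-1}\rmd y.
\end{eqnarray*}
The last expression is meromorphic with at most simple poles at
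$0,-1,-2,\ldots$, so $f$ is entire. If $\alpha=0$ and $|s|-1/2$ is
a large integer, then this expression and $1/\Gamma(s)$ are both
bounded by $\exp(C|s|\log|s|)$. Hence $f$ has order at most one.

If $|t|\geq 1$ we take $\alpha={\rm sgn}(t)(\pi/2-1/|t|)$, so that
$\cos\alpha$ is comparable to $1/|t|$. Stirling's formula then
yields $f(s)=O(|t|^{\rho+1/2-\sig})$, uniformly for $\sig$ in any
compact subset of $(-\infty,\rho)$. Since $\rho$ may be taken
arbitrarily large, $f\in\cE$. Fixing $\rho$, we also see that
$\mu_f(\sig)\leq\rho+1/2-\sig$ for $\sig\leq 0$. A convex function
satisfying this bound has no slope less than $-1$.

\section{Filtered Blocks}

Fix a closed interval $J\subseteq(0,2\pi)$ of positive length, and a
smooth $2\pi$-periodic function $K\geq 0$, not identically zero,
which is supported in $J+2\pi\Z$. Write
\[
K(\xi)=\sum_{h\in\Z}\kappa_h\rme^{-ih\xi}.
\]
Then $\kappa_0>0$ and $\kappa_h$ decreases faster than any power of
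$|h|$. Choose $\xi_0\in J$ with $K(\xi_0)>0$, and $\delta\in(0,1)$
such that $K$ vanishes on a neighbourhood of $[-\delta,\delta]$.

Given a large integer $N$ and $T\in\R$ we define
\begin{equation}
b_n=\sum_{N<m\leq 2N}\kappa_{n-m}\,m^{iT},\qquad n\in\Z.
\label{bdef}
\end{equation}
This sequence decreases rapidly, and
$\sum_nb_n\rme^{-in\xi}=K(\xi)\sum_mm^{iT}\rme^{-im\xi}$ is
supported in $J+2\pi\Z$. The associated block is the entire function
\begin{equation}
G_T(s)=\sum_{n=1}^\infty b_n(n/N)^{-s}
=\sum_{N<m\leq 2N}m^{iT}(m/N)^{-s}\Phi_m(s), \label{Gdef}
\end{equation}
where
\[
\Phi_m(s)=\sum_{h>-m}\kappa_h(1+h/m)^{-s}.
\]
Note that $\Phi_m$ does not depend on $T$.

In this section $R$, $B$, $\eps$ and $A$ are fixed positive numbers,
and $N$ is sufficiently large in terms of them. The constants
implied by $O$, $\ll$ and $\gg$ may depend on these numbers and on
$K$, but not on $N$, $T$, $m$, $h$ or $s$.

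\begin{lemma}\label{filter}
Let $|\sig|\leq R$. Then $\Phi_m(s)\ll 1$ and $G_T(s)\ll N$ for all
$t$ and $T$. If $|t|\leq\delta N$ then
\[
G_T(s)\ll N^{-B}.
\]
If $T=3\xi_0N/2$ then $|G_T(\sig+iT)|\gg N$.
\end{lemma}

\Proof For integers $h>-m$ we have
\begin{equation}
(1+|h|)^{-1}\leq 1+h/m\leq 1+|h|, \label{ratio}
\end{equation}
and this implies the first two bounds.

Now suppose that $|t|\leq 4\pi N$ and $N<m\leq 2N$. The function
\[
g(z)=\rme^{itz/m}(1+z/m)^{-s}
\]
is holomorphic and $O(1)$ on $|z|\leq 2N^{1/2}$, because
$t\{\log(1+z/m)-z/m\}=O(1)$ there. Given an integer $D\geq 1$, let
$Q$ be its Taylor polynomial of degree $D-1$ at the origin. Cauchy's
estimates give
\[
g(h)-Q(h)\ll|h|^DN^{-D/2}
\]
for $|h|\leq N^{1/2}$, the constants now depending also on $D$. For
larger $|h|$ we have $Q(h)\ll|h|^D$, and $|g(h)|\leq(1+|h|)^R$ if
$h>-m$. The rapid decrease of $\kappa_h$ therefore yields
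\begin{equation}
\Phi_m(s)=\sum_{h\in\Z}\kappa_hQ(h)\rme^{-iht/m}+O(N^{-D/2}).
\label{taylor}
\end{equation}
The sum is a linear combination of the values of $K$ and its
derivatives at $t/m$. It vanishes if $|t|\leq\delta N$, and the
third bound follows by taking $D\geq 2B+2$.

For $D=1$ the formula (\ref{taylor}) states that
$\Phi_m(s)=K(t/m)+O(N^{-1/2})$. If $T=3\xi_0N/2$ we deduce that
\[
N^{-iT}G_T(\sig+iT)=\sum_{N<m\leq 2N}(m/N)^{-\sig}K(T/m)+O(N^{1/2}).
\]
The terms of the sum are non-negative, and they are bounded away
from zero when $m/N$ is close to $3/2$. This proves the last
statement.

In the rest of this section $A>1$ and $U=N^A$. We say that an
estimate holds for \emph{most} $T$ if it holds for all $T\in[U,2U]$
outside a set whose measure is $o(U)$ as $N\to\infty$. The expansion
(\ref{taylor}) is not available at these heights, but the peak
usually survives.

\begin{lemma}\label{peak}
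If $\sig_0\in[-R,R]$ is fixed, then $|G_T(\sig_0+iT)|\gg N$ for
most $T$.
\end{lemma}

\Proof We have $N^{-iT}G_T(\sig_0+iT)=\sum_h\kappa_hS_h(T)$, where
\[
S_h(T)=\sum_{N<m\leq 2N,\ m>-h}
\left(\frac{m+h}{N}\right)^{-\sig_0}(1+h/m)^{-iT}.
\]
The term $\kappa_0S_0$ is independent of $T$ and is $\gg N$. The
terms with $|h|>N/2$ contribute $O(1)$ by (\ref{ratio}). If
$0<|h|\leq N/2$, then the derivative of $\log(1+h/x)$ has constant
sign and modulus at least $1/(5N^2)$ on $[N,2N]$. Expanding the
square and integrating each term, we obtain
\[
\frac1U\int_U^{2U}|S_h(T)|^2\rmd T
\ll N+\sum_{m\not=m'}\frac{N^2}{U|m-m'|}
\ll N+N^{3-A}\log N.
\]
This is $o(N^2)$ uniformly in $h$, because $A>1$. Since
$\sum|\kappa_h|<\infty$, the mean of
$|\sum_{h\not=0}\kappa_hS_h(T)|$ over $[U,2U]$ is $o(N)$. The lemma
follows by Markov's inequality.

To bound $G_T$ at intermediate heights we quote two standard
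results. The first is the mean value theorem, \cite[Th. 9.1]{IK}:
for all complex $x_n$,
\begin{equation}
\int_U^{2U}\Big|\sum_{n\leq Y}x_nn^{iT}\Big|^2\rmd T
\ll(U+Y)\sum_{n\leq Y}|x_n|^2. \label{mvt}
\end{equation}
The second is the following case of the defining property of an
exponent pair $(p,q)$, where $0\leq p\leq 1/2\leq q\leq 1$; see
\cite[Ch. 3]{GK}. There exist an integer $P$ and $\gamma>0$ such
that, if $y\geq N$ and the first $P$ derivatives of a real function
$H$ agree with those of $y\log x$ on $[N,2N]$ to within a relative
error $\gamma$, then
\begin{equation}
\sum_{m\in I}\rme^{2\pi iH(m)}\ll(y/N)^pN^q \label{pair}
\end{equation}
for every interval $I\subseteq[N,2N]$. Van der Corput's second
derivative test shows that $(1/2,1/2)$ is an exponent pair. The
exponent pair conjecture asserts that $(p,1/2+p)$ is one for every
$p\in(0,1/2]$.

For $0<\theta<1$ and $A=1/\theta$ we define
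\begin{equation}
d(\theta)=\max\left\{\frac{A-1}{2\lceil A\rceil},\
\sup_{(p,q)}\big(1-q-p(A-1)\big)\right\}, \label{ddef}
\end{equation}
where the supremum is over all exponent pairs.

\begin{lemma}\label{dsize}
One has $1/6\leq d(\theta)\leq 1/2$ for all $\theta\in(0,1)$. If
the exponent pair conjecture holds then $d(\theta)=1/2$ for all
such $\theta$.
\end{lemma}

\Proof If $A\leq 5/3$ then the pair $(1/2,1/2)$ gives
$d(\theta)\geq 1-A/2\geq 1/6$. If $5/3\leq A\leq 2$ then
$d(\theta)\geq(A-1)/4\geq 1/6$. If $k=\lceil A\rceil\geq 3$ then
$d(\theta)\geq(k-2)/(2k)\geq 1/6$. The other statements are
immediate from (\ref{ddef}).

\begin{lemma}\label{middle}
Let $d=d(1/A)$. For most $T$ the bound
\[
G_T(s)\ll N^{1+\eps}(|t|/U)^{d/(A-1)}
\]
holds simultaneously for all $s$ with $|\sig|\leq R$ and
$\delta N\leq|t|\leq U$.
\end{lemma}

\Proof Suppose first that $d=(A-1)/(2k)$, where $k=\lceil A\rceil$.
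For fixed $s$ with $|\sig|\leq R+1$, formula (\ref{Gdef}) exhibits
$G_T(s)$ as a Dirichlet polynomial in the variable $T$, whose
coefficients are $O(1)$ by Lemma~\ref{filter}. Its $k$th power has
length $(2N)^k\geq U$, and coefficients which are $O(N^{\eps/4})$ by
the divisor bound. Hence (\ref{mvt}) gives
\[
\frac1U\int_U^{2U}|G_T(s)|^{2k}\rmd T\ll N^{2k+\eps/2}/U.
\]
It follows that the mean over $[U,2U]$ of
\[
I(T)=\int_{-R-1}^{R+1}\int_{-U-1}^{U+1}
\frac{|G_T(\sig+it)|^{2k}}{1+|t|}\rmd t\rmd\sig
\]
is $O(N^{2k+\eps/2}(\log N)/U)$. Therefore $I(T)\leq N^{2k+\eps}/U$
for most $T$. Now $|G_T|^{2k}$ is subharmonic, and so is bounded at
each point by its mean over the unit disc centred there. For such
$T$, and all $s$ in the stated range, we conclude that
\[
|G_T(s)|^{2k}\ll(1+|t|)I(T)\ll N^{2k+\eps}|t|/U.
\]
This suffices because $d/(A-1)=1/(2k)$.

In the remaining case we fix an exponent pair such that
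$q+p(A-1)\leq 1-d+\eps$. Let $T\in[U,2U]$ and $|t|\leq U/2$, and
write
\[
G_T(s)=N^{it}\sum_h\kappa_h\sum_{N<m\leq 2N,\ m>-h}
\left(\frac{m+h}{N}\right)^{-\sig}\rme^{2\pi iH_h(m)},
\]
where $2\pi H_h(x)=T\log x-t\log(x+h)$. The terms with
$|h|>N^{1/2}$ contribute $O(1)$. For the other terms, the first $P$
derivatives of $H_h$ agree with those of $y\log x$ to within a
relative error $O(N^{-1/2})$, where $y=(T-t)/(2\pi)$ is comparable
to $U$. By (\ref{pair}) and partial summation
\[
G_T(s)\ll(U/N)^pN^q\leq N^{1-d+\eps}.
\]
This implies the stated bound for $\delta N\leq|t|\leq U/2$, since
$(N/U)^{d/(A-1)}=N^{-d}$. For $|t|\geq U/2$ the stated bound
follows from $G_T(s)\ll N$.

\section{Prescribed Order Functions}

We call a profile $\mu$ \emph{admissible} if all its slopes lie in
$[-1,0]$ and
\begin{equation}
c(\theta)\leq c(1)+d(\theta) \label{admissible}
\end{equation}
whenever $0<\theta<1$ and $-\theta$ is a slope of $\mu$. Given such
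a profile, with $\ome=\ome(\mu)$, we put
\[
\Vert x\Vert=\sum_{n\in\Z}|x_n|(1+|n|)^{-\ome}
+\sup_{n\in\Z}|x_n|(1+|n|)^{1-\ome}
\]
for sequences $x$ on $\Z$. The next lemma provides a series which
respects the growth allowed by $\mu$ throughout a given strip, and
nearly attains it at one point.

\begin{lemma}\label{block}
Let $\mu$ be admissible, $\sig_0<\ome$, $0<\nu<\mu(\sig_0)$,
$R>|\sig_0|$ and $\eta>0$. Then there are arbitrarily large $T$ for
which there exists a rapidly decreasing sequence $x$ on $\Z$ with
the following properties. The function $\sum x_n\rme^{-in\xi}$ is
supported in $J+2\pi\Z$, one has $\Vert x\Vert\leq\eta$, and
$F(s)=\sum_{n\geq 1}x_nn^{-s}$ satisfies
\begin{eqnarray}
|F(s)|&\leq&\eta(1+|t|)^{\mu(\sig)}
\quad\mbox{ if $|\sig|\leq R$ and $t\in\R$},\label{upper}\\
|F(\sig_0+iT)|&\geq&T^\nu.\label{lower}
\end{eqnarray}
\end{lemma}

\Proof Let $-\theta$ be the slope at $\sig_0$, so that
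$0<\theta\leq 1$. Put $A=1/\theta$, $U=N^A$ and $c=c(\theta)$, and
choose $\eps>0$ with $2\eps\theta<\mu(\sig_0)-\nu$. If $A=1$ we take
$T=3\xi_0N/2$. If $A>1$ we take any $T\in[U,2U]$ for which
Lemmas~\ref{peak} and~\ref{middle} both hold. Define
$x_n=N^{c-1-2\eps}b_n$ using (\ref{bdef}), so that the support
condition is satisfied and
\[
F(s)=N^{c-1-2\eps-s}G_T(s).
\]
Implied constants may now depend also on $\mu$ and $\sig_0$.

For any real $\rho$ we have
$(1+|n|)^\rho\leq(1+m)^\rho(1+|n-m|)^{|\rho|}$. Inserting this into
(\ref{bdef}) gives $\Vert b\Vert\ll N^{1-\ome}$. Hence
$\Vert x\Vert\ll N^{-2\eps}$, because $c\leq\ome$.

Equality holds in (\ref{young}) at $\sig_0$, and $T$ is comparable
to $N^A$. By Lemma~\ref{filter} or Lemma~\ref{peak},
\[
|F(\sig_0+iT)|\gg N^{c-\sig_0-2\eps}=N^{A\mu(\sig_0)-2\eps}
\gg T^{\mu(\sig_0)-2\eps\theta}.
\]
This proves (\ref{lower}) for large $N$.

It remains to show that
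\begin{equation}
F(s)\ll N^{-\eps}(1+|t|)^{\mu(\sig)} \label{claim}
\end{equation}
for $|\sig|\leq R$. If $|t|\leq\delta N$ this follows from
Lemma~\ref{filter} with $B$ large. If $|t|\geq\delta U$ then the
bound $G_T\ll N$ and (\ref{young}) give
\[
F(s)\ll N^{c-\sig-2\eps}\leq N^{-2\eps}U^{\mu(\sig)},
\]
which again implies (\ref{claim}). This covers all $t$ if $A=1$.
Finally let $A>1$ and $\delta N\leq|t|\leq U$, and put
$d=d(\theta)$. Lemma~\ref{middle} gives
\[
F(s)\ll N^{-\eps}|t|^{\mu(\sig)}W(|t|),\qquad
W(v)=N^{c-\sig}(v/U)^{d/(A-1)}v^{-\mu(\sig)}.
\]
By (\ref{young}) and (\ref{admissible}),
\begin{eqnarray*}
W(U)&=&N^{c-\sig-A\mu(\sig)}\ \leq\ 1,\\
W(N)&=&N^{c-d-\sig-\mu(\sig)}\ \leq\ N^{c(1)-\sig-\mu(\sig)}
\ \leq\ 1.
\end{eqnarray*}
Since $\log W$ is an affine function of $\log v$ with bounded slope,
$W\leq 1$ on $[N,U]$ and $W\ll 1$ on $[\delta N,N]$. This proves
(\ref{claim}), and the lemma follows on taking $N$ large enough.

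\begin{theorem}\label{main}
Let $\mu$ be an admissible profile and let $J\subseteq(0,2\pi)$ be a
closed interval of positive length. Then there exists a regular
Dirichlet series $f(s)=\sum a_nn^{-s}$ such that
\[
\mu_f(\sig)=\mu(\sig)\quad\mbox{ for all $\sig\in\R$}.
\]
In particular $f$ is entire of order at most one. Its coefficients
satisfy $a_n=O(n^{\ome-1})$, and $a_n=\la u,\rme^{in\xi}\ra$ for a
distribution $u$ supported in $J$. The power series $\sum a_nz^n$
continues analytically to the complement in $\C$ of the arc
$\{\rme^{-i\xi}:\xi\in J\}$.
\end{theorem}

\Proof Let $\sig_1,\sig_2,\ldots$ run through the rationals less
than $\ome$, each occurring infinitely often. We choose $T_j$,
$x^{(j)}$ and $F_j$ inductively by applying Lemma~\ref{block} at
$\sig_j$ with the parameters
\[
\nu_j=\frac{j\,\mu(\sig_j)}{j+1},\qquad
R_j=j+\max_{l\leq j}|\sig_l|,\qquad
\eta_j=2^{-j}\prod_{l<j}(1+T_l)^{-\mu(\sig_l)}.
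\]
Each $F_l$ converges absolutely everywhere, and is therefore bounded
in every vertical strip. We may thus require that $T_j\geq j$ and
\begin{equation}
T_j^{\nu_j}\geq 2+2\sum_{l<j}\sup_{t\in\R}|F_l(\sig_j+it)|.
\label{hump}
\end{equation}

By (\ref{upper}) the sum $f=\sum F_j$ converges locally uniformly in
$\C$, and $f(s)=O((1+|t|)^{\mu(\sig)})$ in every vertical strip. The
sequence $a=\sum x^{(j)}$ satisfies $\Vert a\Vert\leq 1$. Hence
$a_n=O(n^{\ome-1})$, and $f(s)=\sum_{n\geq 1}a_nn^{-s}$ for
$\sig\geq\ome$ by absolute convergence. It follows that $f\in\cE$
and $\mu_f\leq\mu$.

At the point $\sig_j+iT_j$ the terms $F_l$ with $l>j$ contribute at
most $1$, by (\ref{upper}) and the choice of $\eta_l$. Therefore
(\ref{lower}) and (\ref{hump}) give
\[
|f(\sig_j+iT_j)|\geq T_j^{\nu_j}/2.
\]
This shows that $\mu_f=\mu$ at every rational point less than
$\ome$. Both functions are continuous and vanish on
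$[\ome,\infty)$, so they are equal everywhere.

The functions $(2\pi)^{-1}\sum_nx_n^{(j)}\rme^{-in\xi}$ are
supported in $J+2\pi\Z$, and their sum over $j$ converges as a
periodic distribution because $\sum\Vert x^{(j)}\Vert<\infty$. Its
restriction $u$ to $(0,2\pi)$ is supported in $J$ and satisfies
$a_n=\la u,\rme^{in\xi}\ra$. For $|z|<1$ we have
\[
\sum_{n=1}^\infty a_nz^n
=\left\la u,\frac{z\rme^{i\xi}}{1-z\rme^{i\xi}}\right\ra .
\]
The right-hand side is holomorphic outside the stated arc, which
does not contain $1$. Thus $f$ is regular and Lemma~\ref{regular}
applies.

\begin{corollary}\label{charac}
If a profile $\mu$ is the order function of a regular series, then
its slopes lie in $[-1,0]$ and $\Delta(\mu)\leq 1/2$. Conversely,
every profile with slopes in $[-1,0]$ and $\Delta(\mu)\leq 1/6$ is
admissible, and is the order function of a regular series. If the
exponent pair conjecture holds, then the converse is valid with
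$1/2$ in place of $1/6$.
\end{corollary}

\Proof The first statement combines Lemma~\ref{regular} and
(\ref{kahane}). The others follow from Lemma~\ref{dsize} and
Theorem~\ref{main}, because $c(\theta)\leq\ome=c(1)+\Delta(\mu)$.

\section{Non-Integer Slopes}

\begin{example}\label{half}
Let
\[
\mu(\sig)=\max\left\{0,\ \frac38-\frac\sig2,\ \frac12-\sig\right\}.
\]
The only slope in $(-1,0)$ is $-1/2$, which occurs between
$\sig=1/4$ and $\sig=3/4$. Since $c(1/2)=3/4$, $c(1)=1/2$ and
$d(1/2)\geq 1/4$, this profile is admissible. The resulting series
has bounded coefficients. Its order function agrees with that of
$(1-2^{1-s})\zeta(s)$ outside the critical strip, but
$\mu_f(1/2)=1/8$.
\end{example}

\begin{example}\label{parabola}
Let
\[
\mu(\sig)=\left\{\begin{array}{ll}
1/2-\sig&\mbox{ if $\sig\leq 1/3$}\\
\frac32(2/3-\sig)^2&\mbox{ if $1/3\leq\sig\leq 2/3$}\\
0&\mbox{ if $\sig\geq 2/3$.}
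\end{array}\right.
\]
This profile is continuously differentiable, is strictly convex on
$[1/3,2/3]$, and has every number in $[-1,0]$ as a slope. It is
admissible because $\Delta(\mu)=2/3-1/2=1/6$.
\end{example}

\begin{example}
Let $\mu$ be the supremum of $0$ and the affine functions
\[
\frac{1-\sig}{k}-\frac1{2k^2},\qquad k=1,2,\ldots,
\]
which are the tangents to $(1-\sig)^2/2$ at the points $1-1/k$. Its
non-zero slopes are the numbers $-1/k$, and $c(1/k)=1-1/(2k)$. For
$k\geq 2$ we have
\[
c(1/k)-c(1)=\frac{k-1}{2k}\leq d(1/k),
\]
so $\mu$ is admissible. The resulting regular series has bounded
coefficients and $\mu_f(\sig)=1/2-\sig$ for $\sig\leq 0$, although
$\mu_f(\sig)>0$ for every $\sig<1$.
\end{example}

\begin{corollary}\label{false}
The Analytic Lindel\"of Hypothesis is false. The order function of
an ordinary Dirichlet series which is entire of order at most one
may have slopes strictly between $-1$ and $0$, and need not be
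piecewise linear.
\end{corollary}

\Proof Apply Theorem~\ref{main} to Examples~\ref{half}
and~\ref{parabola}.

These series are superpositions of the Lerch functions
$\sum\rme^{in\xi}n^{-s}$ with $\xi\in J$. A uniform Lindel\"of
hypothesis for the Lerch functions is considered in \cite{fur} as a
route to integer slopes. Such a hypothesis bounds the order function
of a general superposition from above, but does not determine it,
and our examples are no evidence against that hypothesis.

\section{Summability Functions}

We finally return to Bohr's formulation of the problem, for series
in $\cE$. Slopes less than $-1$ are now allowed. The summability
function of $f\in\cE$ is
\[
\psi_f(\sig)=\inf\left\{r\geq 0:\ \textstyle\sum a_nn^{-\sig}
\mbox{ is Ces\`aro summable of order $r$}\right\}.
\]
We use two results from \cite{bohr}. The first is that if $f\in\cE$
and $\mu=\mu_f$ is a profile, then $\psi=\psi_f$ is a profile and
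\begin{equation}
\Delta(\psi)=0,\qquad\psi\leq\mu\leq\psi+1. \label{bohr}
\end{equation}
The second is Bohr's existence theorem: if two profiles $\psi$ and
$\mu$ satisfy (\ref{bohr}) and also $\Delta(\mu)=0$, then
$\psi=\psi_f$ and $\mu=\mu_f$ for some $f\in\cE$.

\begin{theorem}\label{pairs}
Let $\psi$ and $\mu$ be profiles. If they are the summability and
order functions of a series in $\cE$, then they satisfy
{\rm(\ref{bohr})} together with
\[
\ome(\mu)\leq\ome(\psi)+1,\qquad\Delta(\mu)\leq 1/2.
\]
These conditions are sufficient if $\Delta(\mu)\leq 1/6$. If the
exponent pair conjecture holds, they are sufficient in all cases.
\end{theorem}

\Proof If $\psi_f(\sig)=0$ then $a_nn^{-\sig}=o(n^r)$ for every
$r>0$, so $f$ converges absolutely to the right of $\sig+1$. Hence
$\ome(\mu)\leq\ome(\psi)+1$. The other necessary conditions are
(\ref{kahane}) and (\ref{bohr}).

For the converse we separate the shallow and steep parts of $\mu$.
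If $\mu$ has no slope less than $-1$, put $\mu_1=\mu$ and
$\mu_2=\psi$. Otherwise $\sig+\mu(\sig)$ attains its infimum $c(1)$
at some $\sig_\ast\leq\ome(\mu)$, and we put
\begin{eqnarray*}
\mu_1(\sig)&=&\left\{\begin{array}{ll}
c(1)-\sig&\mbox{ if $\sig\leq\sig_\ast$}\\
\mu(\sig)&\mbox{ if $\sig\geq\sig_\ast$,}
\end{array}\right.\\
\mu_2(\sig)&=&\left\{\begin{array}{ll}
\mu(\sig)&\mbox{ if $\sig\leq\sig_\ast$}\\
\max\{\psi(\sig),c(1)-\sig\}&\mbox{ if $\sig\geq\sig_\ast$.}
\end{array}\right.
\end{eqnarray*}
These are convex, because $c(1)-\sig$ is a supporting line of $\mu$
at $\sig_\ast$ and $\psi\leq\mu$. In both cases
$\mu=\max\{\mu_1,\mu_2\}$. The profile $\mu_2$ has zero defect and
$\psi\leq\mu_2\leq\psi+1$, so Bohr's theorem provides $f_2\in\cE$
with summability function $\psi$ and order function $\mu_2$. The
profile $\mu_1$ has slopes in $[-1,0]$, and has the same first zero
and the same defect as $\mu$. It is admissible by
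Corollary~\ref{charac}. Let $f_1=\sum a_nn^{-s}$ be the series which
Theorem~\ref{main} associates with it.

We claim that $\psi_{f_1}\leq\psi$. For real $\sig$ the
polylogarithm ${\rm Li}_\sig(z)=\sum n^{-\sig}z^n$ continues
analytically to $\C\setminus[1,\infty)$. Therefore
\[
\sum_{n=1}^\infty a_nn^{-\sig}z^n
=\la u,{\rm Li}_\sig(z\rme^{i\xi})\ra
\]
continues analytically to a neighbourhood of $z=1$. The Fatou-Riesz
theorem, \cite{riesz}, states that if $r\geq 0$, $x_n=o(n^r)$ and
$\sum x_nz^n$ continues analytically to a neighbourhood of $1$, then
$\sum x_n$ is Ces\`aro summable of order $r$. Since
$a_n=O(n^{\ome(\mu)-1})$ and $\Delta(\psi)=0$, we deduce that
\[
\psi_{f_1}(\sig)\leq\max\{0,\ome(\mu)-1-\sig\}
\leq\max\{0,\ome(\psi)-\sig\}\leq\psi(\sig).
\]

For every $\lambda\in\C$ the series $f=f_2+\lambda f_1$ therefore
satisfies $\psi_f\leq\psi$ and $\mu_f\leq\mu$. Fix $\sig$. If
$\mu_f(\sig)<\mu(\sig)$ for two different values of $\lambda$, then
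by taking linear combinations the same inequality holds for both
$f_1$ and $f_2$, which is impossible. The same argument applies to
$\psi_f(\sig)$. Hence for all but countably many $\lambda$ we have
$\psi_f=\psi$ and $\mu_f=\mu$ at every rational point, and so
everywhere by continuity.

\end{document}
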